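# Ihara's lemma over imaginary quadratic fields from Dirichlet's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Klosin's analogue of Ihara's lemma over an imaginary quadratic field. Earlier proofs pass to an $S$-arithmetic group and apply Serre's solution of the congruence subgroup problem. Ours uses only row operations on $2\times2$ matrices, Hensel's lemma and Dirichlet's theorem on primes.

## 1. Introduction

Let $F$ be an imaginary quadratic field, with ring of integers $\mathcal O$ and finite adeles $\mathbf A_f$. Put $w=\#\mathcal O^\times\in\{2,4,6\}$. Fix a nonzero ideal $\mathfrak N\subset\mathcal O$ and a prime $\mathfrak p\nmid\mathfrak N$. Let $\mathcal H$ be hyperbolic $3$-space, and for $n=0,1$ put

$$K_n=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{GL}_2(\widehat{\mathcal O}) : c\equiv0 \bmod \mathfrak N\mathfrak p^n\right\},\qquad X_n=\mathrm{GL}_2(F)\backslash\bigl(\mathcal H\times \mathrm{GL}_2(\mathbf A_f)/K_n\bigr).$$

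Let $\pi$ be an idele that is a uniformizer at $\mathfrak p$ and $1$ elsewhere, and let $\eta=\operatorname{diag}(\pi,1)$. The degeneracy maps $X_1\to X_0$ are $j_1(z,g)=(z,g)$ and $j_2(z,g)=(z,g\eta^{-1})$. For an abelian group $M$ of constant coefficients they give

$$\alpha:H^1_!(X_0,M)^2\longrightarrow H^1_!(X_1,M),\qquad \alpha(f,f')=j_1^*f+j_2^*f',$$

where $H^1_!$ is the image of compactly supported cohomology.

The map $\alpha$ is linear over the Hecke algebra $\mathbf T$ generated by $T_{\mathfrak l}$ and $T_{\mathfrak l,\mathfrak l}$ for the primes $\mathfrak l\nmid\mathfrak N\mathfrak p$. A maximal ideal of $\mathbf T$ is *Eisenstein* if it contains $T_{\mathfrak l}-N\mathfrak l-1$ for all such $\mathfrak l$ that are trivial in the ray class group modulo $\mathfrak N$.

**Theorem 1.** *For every principal prime $\mathfrak l\nmid\mathfrak N\mathfrak p$, the operator $w(T_{\mathfrak l}-N\mathfrak l-1)$ annihilates $\ker\alpha$. In particular, if multiplication by $w$ is injective on $M$, then $\alpha_{\mathfrak m}$ is injective for every non-Eisenstein maximal ideal $\mathfrak m$.*

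This contains Klosin's theorem [K1, Theorem 3.1], in which $M$ is torsion of exponent prime to $w$ and $\mathfrak N\cap\mathbf Z$ has a generator greater than $3$. The class number is arbitrary, and $\mathfrak p$ need not be principal.

### Previous proofs

Over $\mathbf Q$ the lemma is due to Ihara [I]; see also Ribet [R]. Over $F$, Klosin [K1] proved it by adapting a modular symbol argument of Khare. Calegari and Venkatesh [CV, Chapter 4] prove a homological version. Klosin [K2] treats higher weights, under restrictions on the coefficients.

All proofs over $F$ that I know pass through a congruence subgroup of $\mathrm{SL}_2(\mathcal O[1/\mathfrak p])$. In the most economical form of the argument, one writes this group as an amalgam using the Bruhat–Tits tree [S2]. One then extends a class in the kernel to the amalgam and applies the congruence subgroup property, due to Mennicke [Me] for $\mathbf Z[1/p]$ and to Serre [S1] in general. The deduction is short, but the difficulty lies in the last theorem. Serre's proof shows that the congruence kernel is central, and then computes it by Moore's theory of central extensions and reciprocity laws.

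### What is new

The contribution is the proof; the slight strengthening of the statement is a by-product. We use no $S$-arithmetic group, amalgam, modular symbol sequence, congruence subgroup property or power reciprocity law, and no lemma of [K1]. There are three steps.

1. A class in $\ker\alpha$ gives a homomorphism $\varphi$ on a Bianchi congruence group that is unchanged when a fixed factor $u$ is moved from one off-diagonal entry to the other (§2).
2. Such a $\varphi$ vanishes on matrices whose lower right entry is a suitable $w$-th power residue. The reason is that a certain periodic sequence has, for every prime $r$, a period prime to $r$ (Lemma 4).
3. The $w$-th power of a matrix of determinant $-1$ automatically satisfies the residue condition away from $w$ (Lemma 5).

Step 2 adapts a device from the work of Vsemirnov [V] and Morgan–Rapinchuk–Sury [MRS] on bounded generation: replace an entry by a high power of a split prime, and use auxiliary moduli with coprime orders. Over number fields that method obtains the residue condition from the power reciprocity law (see [JZ, §2]). Step 3 replaces this by a few lines in a finite field. The symbol $[b,d]$ below is modelled on Mennicke's, and the use of two primes in Lemma 3 goes back to [BMS].

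The only substantial arithmetic result quoted is the following, for $F$ and for $\mathbf Q$ [N, Chapter VII, §13].

**Dirichlet's theorem.** *The primes in any ray class have positive Dirichlet density.*

The non-split primes of $F$ have density zero, so every ray class of $F$ contains infinitely many split primes.

## 2. Reduction to a matrix identity

For a fractional ideal $\mathfrak a$ put

$$\Gamma(\mathfrak a)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}: a,d\in\mathcal O,\ b\in\mathfrak a,\ c\in\mathfrak a^{-1}\mathfrak N,\ ad-bc\in\mathcal O^\times\right\}.$$

**Proposition 2.** *Let $\varphi:\Gamma(\mathfrak a)\to M$ be a homomorphism that kills unipotent matrices. Suppose there is a nonzero nonunit $u\in\mathcal O$ such that*

$$\varphi\begin{pmatrix}a&b\\uc&d\end{pmatrix}=\varphi\begin{pmatrix}a&ub\\c&d\end{pmatrix}\tag{1}$$

*whenever both matrices lie in $\Gamma(\mathfrak a)$. Then $w\varphi(\gamma)$ depends only on the lower right entry of $\gamma$ modulo $\mathfrak N$.*

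We prove this in §3. To deduce Theorem 1, we recall the standard description of $H^1$ by homomorphisms.

For $g\in\mathrm{GL}_2(\mathbf A_f)$ let $\Gamma_g=\mathrm{GL}_2(F)\cap gK_0g^{-1}$. A class $f\in H^1_!(X_0,M)$ gives homomorphisms $f_g:\Gamma_g\to M$. Here $f_g(\gamma)$ is the value of $f$ on the loop defined by a path from $(z,g)$ to $(\gamma z,g)$. They have the following properties.

**(a)** We have $f_{gk}=f_g$ for $k\in K_0$, and $f_{\delta g}(\gamma)=f_g(\delta^{-1}\gamma\delta)$ for $\delta\in\mathrm{GL}_2(F)$.

**(b)** Each $f_g$ kills unipotent elements, because their loops can be pushed into a cusp, outside any compact set.

**(c)** Every component of $X_0$ is $\Gamma_g\backslash\mathcal H$ for some $g=\operatorname{diag}(\xi,1)$, and then $\Gamma_g=\Gamma(\mathfrak a)$ for the ideal $\mathfrak a$ of the idele $\xi$. These $f_g$ determine $f$, since loops lift to paths in $\mathcal H$.

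**(d)** For $g$ as in (c) and a principal prime $\mathfrak l=(l)\nmid\mathfrak N\mathfrak p$, the operator $T_{\mathfrak l}$ acts on $f_g$ by the usual double coset of $\rho=\operatorname{diag}(1,l)$. That is, $(T_{\mathfrak l}f)_g$ is the corestriction to $\Gamma_g$ of $\gamma\mapsto f_g(\rho\gamma\rho^{-1})$ from the subgroup $\Gamma_g\cap\rho^{-1}\Gamma_g\rho$, which has index $N\mathfrak l+1$.

We work only with the $f_g$, so the proof applies equally to parabolic group cohomology, with which [K1] identifies $H^1_!$.

*Proof of Theorem 1.* Let $\alpha(f,f')=0$. Since $K_1=K_0\cap\eta^{-1}K_0\eta$, this says that for every $g$,

$$f_g=-f'_{g\eta^{-1}}\quad\text{on }\Gamma_g\cap\Gamma_{g\eta^{-1}}.$$

As $\mathfrak p\nmid\mathfrak N$, the matrix $\eta'=\operatorname{diag}(1,\pi)$ is conjugate to $\eta$ under $K_0$. So by (a) the same relation holds with $\eta'$ in place of $\eta$. Put $\tau=\eta^{-1}\eta'=\operatorname{diag}(\pi^{-1},\pi)$. Combining the two relations gives

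$$f_g=-f'_{g\eta^{-1}}=f_{g\tau},\qquad f'_g=-f_{g\eta'}=f'_{g\tau}\tag{2}$$

on $\Gamma_g\cap\Gamma_{g\eta^{-1}}\cap\Gamma_{g\tau}$. Here $\Gamma_{g\eta'}=\Gamma_{g\eta^{-1}}$ because $\eta\eta'$ is central.

Take $g$ and $\mathfrak a$ as in (c). Choose $h\ge1$ with $\mathfrak p^h=(v)$ principal, and put $u=v^2$ and $\delta=\operatorname{diag}(v^{-1},v)$. Then $g\tau^hK_0=\delta gK_0$.

Let $\gamma$ be the matrix on the left of (1). It lies in $\Gamma(\mathfrak a\mathfrak p^{-i})$ for all $0\le i\le 2h$, so we may apply (2) $h$ times:

$$f_g(\gamma)=f_{g\tau^h}(\gamma)=f_{\delta g}(\gamma)=f_g(\delta^{-1}\gamma\delta).$$

The matrix $\delta^{-1}\gamma\delta$ is the one on the right of (1). Thus $f_g$ satisfies the hypotheses of Proposition 2, and likewise so does $f'_g$.

Conjugation by $\rho$ does not change the lower right entry. Hence $wf_g(\rho\gamma\rho^{-1})=wf_g(\gamma)$ on $\Gamma_g\cap\rho^{-1}\Gamma_g\rho$. Restriction followed by corestriction is multiplication by the index, so (c) and (d) give $wT_{\mathfrak l}f=w(N\mathfrak l+1)f$. The same holds for $f'$. This is the first assertion.

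If $w$ is injective on $M$, we may cancel it, by (c). A non-Eisenstein $\mathfrak m$ omits one of the elements $T_{\mathfrak l}-N\mathfrak l-1$ just shown to kill $\ker\alpha$. Therefore $\ker(\alpha_{\mathfrak m})=(\ker\alpha)_{\mathfrak m}=0$. ∎

## 3. Proof of Proposition 2

Write $\Gamma=\Gamma(\mathfrak a)$. For $b\in\mathfrak a$ let $I(b)$ be the integral ideal $b\mathfrak a^{-1}\mathfrak N$. Call $(b,d)\in\mathfrak a\times\mathcal O$ *admissible* if $d\mathcal O+I(b)=\mathcal O$. Equivalently, $(b,d)$ is the right column of some $\gamma\in\Gamma$ of determinant $1$. This $\gamma$ is unique up to a lower unipotent factor on the right, so we may define

$$[b,d]=\varphi(\gamma).$$

We have $[b,1]=0$, and the symbol obeys three rules:

- **(R1)** $[b,d]$ is unchanged when an element of $d\mathfrak a$ is added to $b$.
- **(R2)** $[b,d]$ is unchanged when an element of $I(b)$ is added to $d$.
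- **(R3)** $[ub,d]=[b,d]$ if $d$ is prime to $u$.

The first two are left multiplication by upper and lower unipotent matrices of $\Gamma$. For (R3), choose $a\in\mathcal O$ and $c\in\mathfrak a^{-1}\mathfrak N$ with $ad-ubc=1$, and apply (1).

If $\mathfrak q\nmid w$ is prime, then $\mathcal O^\times$ injects into $(\mathcal O/\mathfrak q)^\times$, so $w$ divides $N\mathfrak q-1$.

**Lemma 3.** *Let $r$ be a rational prime. Every ray class of $F$, to any modulus $\mathfrak f$, contains a product of one or two distinct primes $\mathfrak q\nmid w\mathfrak N$, each satisfying $r\nmid (N\mathfrak q-1)/w$.*

*Proof.* Lifting the class to a larger modulus, we may assume that $rw\mathfrak N$ divides $\mathfrak f$. The ideal norm then defines a homomorphism $\nu$ from the ray class group to $(\mathbf Z/rw)^\times$.

The map $\nu$ is nontrivial. Indeed, $F(\zeta_{rw})\neq F$, and both fields lie in a cyclotomic field. By Dirichlet's theorem over $\mathbf Q$, infinitely many rational primes split in $F$ but not completely in $F(\zeta_{rw})$. These are norms of ideals and are not $1$ modulo $rw$.

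Since $\ker\nu$ is a proper subgroup, every class either lies outside it or is a product of two classes outside it. Represent these classes by distinct primes, using Dirichlet's theorem. ∎

**Lemma 4.** *Let $(b,d)$ be admissible, with $b\ne0$ and $d\equiv1 \bmod\mathfrak N$. If $d$ is a $w$-th power modulo $I(b)$, then $[b,d]=0$.*

*Proof.* By Dirichlet's theorem, $d\equiv x^w \bmod I(b)$ for some $x$ that generates a split prime not dividing $u$. Put

$$e_k=[b,x^{wk}]\qquad(k\ge0).$$

Then $e_0=0$ and, by (R2), $e_1=[b,d]$. We show that the sequence is constant.

The completion of $\mathcal O$ at $x$ is $\mathbf Z_s$ for a rational prime $s$. As $u$ is not a root of unity, the closure of $\{u^j:j\ge0\}$ is an infinite closed subgroup of $\mathbf Z_s^\times$. It is therefore open, and contains $1+x^m\mathbf Z_s$ for some $m\geq1$.

Let $b'\in b+x^m\mathfrak a$. Since $b\mathfrak a^{-1}$ is prime to $x$, we have $b'/b\in 1+x^m\mathbf Z_s$. So for each $k$ there is a $j\ge0$ with $b'\equiv u^jb \bmod x^{wk}\mathfrak a$. By (R3) and (R1),

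$$e_k=[b',x^{wk}]\quad\text{for all }k\ge0.$$

By (R2), *the order of $x^w$ modulo $I(b')$ is a period of $(e_k)$, for every $b'\in b+x^m\mathfrak a$.*

Given a prime $r$, apply Lemma 3 to the class of $b\mathfrak a^{-1}$ modulo $x^m$. It gives an integral ideal $\mathfrak b=\beta b\mathfrak a^{-1}$ with $\beta\in F^\times\cap(1+x^m\mathbf Z_s)$. Then $b'=\beta b$ lies in $b+x^m\mathfrak a$, and $I(b')=\mathfrak b\mathfrak N$.

Now $x^w\equiv1\bmod\mathfrak N$, and the order of $x^w$ modulo each $\mathfrak q\mid\mathfrak b$ divides $(N\mathfrak q-1)/w$. Since $\mathfrak b$ is squarefree and prime to $\mathfrak N$, we obtain a period prime to $r$. The least period divides every period, and $r$ was arbitrary. So the least period is $1$. ∎

**Lemma 5.** *Let $\gamma\in\Gamma$ have determinant $-1$, and write $\gamma^w=\begin{pmatrix}A&B\\C&D\end{pmatrix}$. Then $D$ is a nonzero $w$-th power modulo every prime $\mathfrak q\nmid w$ that divides $I(B)$.*

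*Proof.* Let $\mathbf F_q=\mathcal O/\mathfrak q$. Since $BC\in I(B)\subset\mathfrak q$, the residue of $D$ is a root of the characteristic polynomial of $\gamma^w$. Hence $D=\lambda^w$ in $\overline{\mathbf F}_q$ for a root $\lambda$ of $X^2-(\operatorname{tr}\gamma)X-1$. It suffices to show that $\lambda\in\mathbf F_q$.

Suppose not. Then the other root is $\lambda^q$, so $\lambda^{q+1}=-1$. As $w$ is even, $D^2=D^{q+1}=(-1)^w=1$. Thus $\lambda^{q-1}=D^{(q-1)/w}=\pm1$, and the sign is minus because $\lambda\notin\mathbf F_q$. But then $\lambda^2=\lambda^{q+1}/\lambda^{q-1}=1$, a contradiction. ∎

*Proof of Proposition 2.* The lower right entry defines a homomorphism $\Gamma\to(\mathcal O/\mathfrak N)^\times$. So let $\gamma\in\Gamma$ have right column $(b,d)$ with $d\equiv1\bmod\mathfrak N$. We must show that $w\varphi(\gamma)=0$.

Multiplying $\gamma$ on the right by $\operatorname{diag}(\zeta,1)$ with $\zeta\in\mathcal O^\times$ changes neither $(b,d)$ nor $w\varphi(\gamma)$. So we may assume $\det\gamma=-1$. Multiplying on the left by unipotent matrices, we may also assume

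$$b\in w^3\mathfrak a,\qquad d\equiv1\bmod w^3\mathfrak N.\tag{3}$$

This takes three row operations.

1. Add an element of $d\mathfrak a$ to $b$ so that $b\mathfrak a^{-1}$ becomes prime to $w$. This is automatic at the primes dividing $d$, and the Chinese remainder theorem handles the others.
2. Now $I(b)+w^3\mathfrak N=\mathfrak N$ contains $d-1$. Add an element of $I(b)$ to $d$ so that $d\equiv1\bmod w^3\mathfrak N$.
3. Replace $b$ by $b-db$.

The matrices of $\Gamma$ satisfying (3) are closed under multiplication. So the right column $(B,D)$ of $\gamma^w$ satisfies (3). As $\det\gamma^w=1$,

$$w\varphi(\gamma)=\varphi(\gamma^w)=[B,D].$$

If $B=0$, then $D$ is a root of unity congruent to $1$ modulo $w^3$. So $D=1$ and $[B,D]=0$.

If $B\ne0$, Hensel's lemma shows that $D$ is a $w$-th power in the completion $\mathcal O_{\mathfrak q}$ for every $\mathfrak q\mid I(B)$. For $\mathfrak q\nmid w$, start from Lemma 5. For $\mathfrak q\mid w$, start from the approximate root $1$ of $X^w-D$, using $|1-D|_{\mathfrak q}<|w|_{\mathfrak q}^2$. Hence $D$ is a $w$-th power modulo $I(B)$, and Lemma 4 gives $[B,D]=0$. ∎
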